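\documentclass{amsart}
\calclayout
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\KK{\mathbb{K}}
\def\LL{\mathbb{L}}

\begin{document}

\title{Asymptotic unimodality of local $h$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is an open problem whether the local $h$-vector of every geometric, or every vertex-induced, triangulation of a simplex is unimodal. We prove an asymptotic form of this statement: every vertex-induced triangulation of a $(d-1)$-dimensional simplex satisfies $\ell_{s+1}\ge(1-8s/d)\,\ell_s$ for all $s$. We also show that its generic local face module, in characteristic $2$ or $0$, is generated in degree at most $3d/5$; the conjectured bound is $d/2$. Both results come from a Lefschetz theorem which uses several forms at once. In characteristic $2$, a version of this theorem holds for every special linear system of parameters, with no genericity assumption.
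\end{abstract}

\maketitle

\section{Introduction}

Stanley \cite{Sta92} introduced local $h$-vectors to measure what the triangulation of a single simplex contributes to the face numbers of a subdivided complex. For regular triangulations they are multiplicities in the decomposition theorem for a projective toric morphism, and the relative Hard Lefschetz theorem makes them unimodal. We ask how much of this survives without regularity.

Let $V=\{1,\dots,d\}$. A \emph{triangulation} of the simplex $2^V$ consists of a simplicial complex $\Gamma$ and an order-preserving map $\sigma\colon\Gamma\to 2^V$ with the following property: for $U\subset V$, the subcomplex $\Gamma_U=\sigma^{-1}(2^U)$ is a topological ball of dimension $|U|-1$ whose interior faces are those sent to $U$. The set $\sigma(F)$ is the \emph{carrier} of $F$, and $F$ is \emph{interior} if its carrier is $V$. The triangulation is \emph{vertex-induced} if the carrier of each face is the union of the carriers of its vertices. Every geometric triangulation is vertex-induced. The \emph{local $h$-vector} $(\ell_0(\Gamma),\dots,\ell_d(\Gamma))$ is given by
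\[
\sum_{s=0}^d\ell_s(\Gamma)\,t^s=\sum_{U\subset V}(-1)^{d-|U|}\,h(\Gamma_U;t).
\]
Parts (1) and (2) of the next theorem are due to Stanley, and part (3) is due to Larson and Stapledon.

\begin{theorem}\cite{Sta92,LS25}\label{thm:known}
Let $\sigma\colon\Gamma\to2^V$ be a vertex-induced triangulation of a $(d-1)$-dimensional simplex. Then:
\begin{enumerate}
\item $\ell_0(\Gamma)=0$, and $\ell_s(\Gamma)=\ell_{d-s}(\Gamma)\ge0$ for all $s$.
\item If $\Gamma$ is regular, then $\ell_s(\Gamma)\le\ell_{s+1}(\Gamma)$ for all $s<d/2$.
\item If $d\ge3$, then $\ell_1(\Gamma)\le\ell_2(\Gamma)$.
\end{enumerate}
\end{theorem}

Stanley conjectured that (2) holds for all quasi-geometric triangulations \cite[Conjecture 5.4]{Sta92}. Athanasiadis disproved this, and asked whether (2) holds in the smaller class of vertex-induced triangulations \cite[Example 3.4, Question 3.5]{Ath12}. The answer is yes if the boundary of each $\Gamma_U$ is an induced subcomplex \cite{Ath22}. In general the question is open even for geometric triangulations, and we know of no published lower bound for $\ell_{s+1}$ in terms of $\ell_s$ when $2\le s<(d-1)/2$. Our main result is that the inequalities in (2) hold up to a factor which tends to $1$ as $s/d$ tends to $0$.

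\begin{theorem}\label{thm:main}
Let $\sigma\colon\Gamma\to2^V$ be a vertex-induced triangulation of a $(d-1)$-dimensional simplex. For all positive integers $s$ and $q$ with $s+q\le d$,
\[
\ell_{s+q}(\Gamma)\ \ge\ \Bigl(1-\frac{8sq}{d}\Bigr)\,\ell_s(\Gamma).
\]
\end{theorem}

The error term does not depend on the size of $\Gamma$. The leading constant $1$ is best possible, since the triangulation with a single new vertex, placed in the interior, has local $h$-vector $(0,1,\dots,1,0)$. Theorem~\ref{thm:main} says nothing when $s\ge d/8$, but the same method gives the following statements, which reach further.

\begin{theorem}\label{thm:further}
Let $\sigma\colon\Gamma\to2^V$ be a vertex-induced triangulation of a $(d-1)$-dimensional simplex, and let $s\ge1$. Then:
\begin{enumerate}
\item If $s<2d/5$, then $\ell_s(\Gamma)\le(s+1)\,\ell_{s+1}(\Gamma)$.
\item If $\ell_s(\Gamma)\ne0$, then $\ell_{s'}(\Gamma)\ne0$ for $s\le s'\le d/2-s/4$.
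\item If $\ell_{s+1}(\Gamma)<d/2-5s/4$, then $\ell_s(\Gamma)\le\ell_{s+1}(\Gamma)$.
\end{enumerate}
\end{theorem}

We do not settle Athanasiadis's question. Section~\ref{ssec:remains} explains where the argument falls short.

Both theorems are shadows of results about local face modules. Let $k$ be a field, let $\{1,\dots,n\}$ be the vertex set of $\Gamma$, and let $k[\Gamma]$ be the face ring. A linear system of parameters (l.s.o.p.) $\theta_i=\sum_j a_{i,j}x_j$, $i\in V$, is \emph{special} if $a_{i,j}=0$ whenever $i\notin\sigma(j)$. Let $I\subset k[\Gamma]$ be the ideal generated by the interior faces.

\begin{definition}\cite{Sta92}
The local face module $L_\theta(\Gamma)$ of a special l.s.o.p.\ $\theta$ is the image of $I$ in $k[\Gamma]/(\theta_1,\dots,\theta_d)$.
\end{definition}

Its degree $s$ part has dimension $\ell_s(\Gamma)$ \cite[Theorem 4.6]{Sta92}. Following \cite{LS25}, we write $L(\Gamma)$ for the local face module of the \emph{generic} special l.s.o.p., in which the $a_{i,j}$ with $i\in\sigma(j)$ are independent variables adjoined to $k$. In the next two theorems, $\Gamma$ is a vertex-induced triangulation of a $(d-1)$-dimensional simplex and $L$ is one of the following:
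\begin{itemize}
\item[(A)] $L=L_\theta(\Gamma)$, where $k$ has characteristic $2$ and $\theta$ is \emph{any} special l.s.o.p.
\item[(B)] $L=L(\Gamma)$, where $k$ has characteristic $2$ or $0$.
\end{itemize}
We write $A$ for the face ring over the relevant field, and we use superscripts for graded pieces. Theorem~\ref{thm:main} is the case $X=L^s$ of an expansion property.

\begin{theorem}\label{thm:expansion}
For all $s,q\ge1$ and every subspace $X\subset L^s$,
\[
\dim(A^q\cdot X)\ \ge\ \Bigl(1-\frac{8sq}{d}\Bigr)\dim X.
\]
\end{theorem}

In characteristic $2$, every linear form can have a kernel on $L^s$ already for $s$ near $2\sqrt d$; see Example~\ref{ex:joins}. We therefore multiply by several forms at once. Forms are called \emph{generic} if their coefficients are new independent variables, which we adjoin to the ground field. For a set of indices $J$, put $f^J=\prod_{\nu\in J}f_\nu$.

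\begin{theorem}\label{thm:lefschetz}
Let $s,e,r$ be positive integers, and set $N=2r+s-1$. Assume that $eN+2s\le d$ in case \textup{(A)}, and that $eN+\lfloor3s/2\rfloor\le d$ in case \textup{(B)}. If $f_1,\dots,f_N$ are generic forms of degree $e$, then the map
\[
L^s\longrightarrow\bigoplus_{J\subset\{1,\dots,N\},\ |J|=r}L^{s+er},\qquad u\longmapsto(f^Ju)_J,
\]
is injective.
\end{theorem}

For $e=r=1$, this says that $s+1$ generic linear forms have no common kernel on $L^s(\Gamma)$ when $s<2d/5$. Larson and Stapledon conjectured that $L(\Gamma)$ is generated in degree at most $d/2$ \cite[Conjecture 5.6]{LS25}, and they proved that it has no generators in degree $d-1$ when $d\ge3$ and the characteristic is $2$ or $0$. We confirm their conjecture, in these characteristics, in four fifths of the degrees that it concerns.

\begin{corollary}\label{cor:generation}
Let $\Gamma$ be a vertex-induced triangulation of a $(d-1)$-dimensional simplex. If $k$ has characteristic $2$ or $0$, then $L(\Gamma)$ is generated in degree at most $3d/5$.
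\end{corollary}

The starting point of the proof is the anisotropy method of Papadakis and Petrotou \cite{PP20}, which was developed in \cite{APP21,KX23} and applied to local face modules in \cite{LS25}. That method shows that a class $u$ killed by a generic linear form has square zero, and then that nonzero classes have nonzero squares. The second step is false for local face modules \cite[Example 5.1]{LS25}. We instead consider $u^2$ modulo $\theta_1^2,\dots,\theta_d^2$, where the Frobenius splitting of the face ring always detects it. The main new ingredient is Proposition~\ref{prop:square}: the more forms kill $u$, the deeper a suitable multiple of $u^2$ lies in the filtration by powers of $(\theta_1,\dots,\theta_d)$. Its proof adapts two ideas from topological combinatorics, namely Ky Fan's count of alternating simplices \cite{Fan52} and the bound in Lov\'asz's proof of Kneser's conjecture \cite{Lov78}. Theorem~\ref{thm:lefschetz} then shows that dimensions drop by at most a factor $\binom Nr$ over a long range of degrees. A linear version of Pl\"unnecke's inequality, in the form given by Petridis \cite{Pet12}, spreads this loss over the whole range and gives Theorem~\ref{thm:expansion}.

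\begin{remark}
The proofs only use that the $\Gamma_U$ are homology balls over $\F_2$, so the results hold for vertex-induced homology triangulations over $\F_2$.
\end{remark}

Theorem~\ref{thm:main} also holds for relative local $h$-vectors, and for local $h^*$-vectors of lattice simplices with the integer decomposition property. See Sections~\ref{ssec:relative} and~\ref{ssec:ehrhart}.

\section{Triangulations and local face modules}\label{sec:prelim}

In this section $k$ is any field, $\sigma\colon\Gamma\to2^V$ is a vertex-induced triangulation, $A=k[\Gamma]$, and $\theta$ is a special l.s.o.p.

\subsection{Carriers and ideals}

The carrier $\sigma(m)$ of a nonzero monomial $m\in A$ is the carrier of its support. For $T\subset V$, let $I(T)$ be the ideal spanned by the monomials whose carrier contains $T$. Then $I(\emptyset)=A$ and $I(V)=I$, and
\begin{equation}\label{eq:ideals}
I(T)\cdot I(T')\subset I(T\cup T'),\qquad\theta_i\in I(\{i\}).
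\end{equation}
We write $x^F=\prod_{j\in F}x_j$ and $\theta^T=\prod_{i\in T}\theta_i$.

\subsection{A resolution of the local face module}

Let $\KK=\bigoplus_{S\subset V}A\,\xi_S$ be the Koszul complex of $\theta$. Thus $\xi_S$ has homological degree $|S|$, and $\partial\xi_S=\sum_{i\in S}\pm\theta_i\,\xi_{S\smallsetminus i}$. By \eqref{eq:ideals},
\[
\LL=\bigoplus_{S\subset V}I(V\smallsetminus S)\,\xi_S
\]
is a subcomplex of $\KK$, with $\LL_0=I$. The following result is due to Larson, Payne, and Stapledon. We recall the argument because we need it again in Section~\ref{ssec:ehrhart}.

\begin{proposition}\cite[Theorem 1.2]{LPS23}\label{prop:resolution}
The complex $\LL$ is a resolution of $L_\theta(\Gamma)$.
\end{proposition}

\begin{proof}
For $U\subset V$, the $\theta_i$ with $i\notin U$ vanish in $k[\Gamma_U]$, and the others form an l.s.o.p.\ for this Cohen--Macaulay ring. Let $\KK_U$ be their Koszul complex. It is a quotient of $\KK$, and it has homology only in degree $0$. For a monomial $m$, the element $m\,\xi_S$ survives in $\KK_U$ exactly when $U\supset S\cup\sigma(m)$. Hence the signed restriction maps give an exact sequence of complexes
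\[
0\to\LL\to\KK_V\to\bigoplus_{|U|=d-1}\KK_U\to\dots\to\KK_\emptyset\to0.
\]
So $\LL$ is quasi-isomorphic to the complex $H_0(\KK_V)\to\bigoplus H_0(\KK_U)\to\cdots$, which lies in homological degrees $0,-1,\dots,-d$. It follows that $\LL$ has no homology in positive degrees, and that $H_0(\LL)$ injects into $A/(\theta)$. Its image is $L_\theta(\Gamma)$.
\end{proof}

\subsection{Detecting classes}

The ideal $I$ is the graded canonical module of $A$ \cite[Theorem II.7.3]{Sta96}. Consequently there is a linear map $\deg\colon I^d\to k$ on the degree $d$ part of $I$ which vanishes on $(\theta)I$ and induces a perfect pairing
\[
A/(\theta)\times I/(\theta)I\to k,\qquad(u,v)\mapsto\deg(uv).
\]
If $u\in I$, then $\deg(uv)$ depends only on the class of $v$ in $A/(\theta)$. So the pairing induces a nondegenerate invariant bilinear form on $L_\theta(\Gamma)$, which pairs degree $s$ with degree $d-s$; see \cite[Corollary 4.19]{Sta92} and \cite[Section 2.2]{LS25}.

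\begin{lemma}\label{lem:detect}
Let $u\in I^s$ have nonzero class in $L_\theta(\Gamma)$. Then there are an interior face $F$ with $|F|=d-s$ and a subset $Q\subset V$ with $|Q|=s$ such that
\[
\deg(u\,x^F)\ne0\qquad\text{and}\qquad\det(a_{i,j})_{i\notin Q,\ j\in F}\ne0.
\]
\end{lemma}

\begin{proof}
The squarefree interior monomials span $L_\theta(\Gamma)$ \cite[Lemma 2.8]{LS25}, which gives $F$. Since $\theta$ is an l.s.o.p., the matrix $(a_{i,j})_{i\in V,\,j\in F}$ has rank $|F|$ \cite[Lemma III.2.4]{Sta96}, which gives $Q$.
\end{proof}

\section{Characteristic 2 results}\label{sec:char2}

We keep the notation of Section~\ref{sec:prelim} and assume that $k$ has characteristic $2$. In particular, there are no signs in Koszul complexes or in tensor products of complexes. The involution of a tensor square which exchanges the two factors is denoted by $\tau$. It commutes with the differential, and $(1+\tau)^2=0$.

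\subsection{Squares of annihilated classes}

Fix positive integers $p$ and $r$, and set $N=2r+p-2$. Let $R=k[z_1,\dots,z_N]$, and let $\mathfrak b\subset R$ be the ideal generated by all squarefree monomials of degree $r$. Let $P$ be the minimal $\Z^N$-graded free resolution of $R/\mathfrak b$, so that $P_0=R$. The ideal $\mathfrak b$ has a linear resolution, because its Alexander dual is a skeleton of a simplex and so is Cohen--Macaulay \cite{ER98}. That is, $P_c$ is generated in total degree $r+c-1$ for $c\ge1$.

\begin{lemma}\label{lem:zigzag}
There are elements $y_c\in(P\otimes_RP)_c$, for $1\le c\le p$, such that
\[
\partial y_1=z_1\cdots z_N\qquad\text{and}\qquad\partial y_{c+1}=(1+\tau)y_c\quad\text{for }1\le c<p.
\]
\end{lemma}

\begin{proof}
We work in multidegree $(1,\dots,1)$, and claim that $H_c(P\otimes_RP)=H_c(P\otimes_RR/\mathfrak b)$ vanishes there for $0\le c<p$. For $c=0$, this holds because $N\ge r$. For $1\le c<p$, an element of $P_c$ of this multidegree is a combination of generators multiplied by squarefree monomials of degree
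\[
N-(r+c-1)=r+(p-1-c)\ge r.
\]
These monomials lie in $\mathfrak b$, which proves the claim.

In particular, $y_1$ exists. Suppose that $y_1,\dots,y_c$ have been chosen, with $c<p$. Then $(1+\tau)y_c$ is a cycle: its boundary is $(1+\tau)z_1\cdots z_N=0$ if $c=1$, and $(1+\tau)^2y_{c-1}=0$ otherwise. By the claim it is a boundary, which gives $y_{c+1}$.
\end{proof}

\begin{proposition}\label{prop:square}
Let $f_1,\dots,f_N\in A$, where $N=2r+p-2$, and let $u\in I$. Suppose that $f^Ju=0$ in $L_\theta(\Gamma)$ for all $J\subset\{1,\dots,N\}$ of size $r$. Then
\[
f_1\cdots f_N\,u^2\ \in\ (\theta_1^2,\dots,\theta_d^2)+\sum_{T\subset V,\ |T|=p}\theta^TI.
\]
\end{proposition}

\begin{proof}
Make $A$ an $R$-algebra by $z_\nu\mapsto f_\nu$. The hypothesis gives an $R$-linear map $R/\mathfrak b\to L_\theta(\Gamma)$ sending $1$ to the class of $u$. By Proposition~\ref{prop:resolution}, it lifts to an $R$-linear chain map $w\colon P\to\LL$ with $w(1)=u$. We obtain a chain map
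\[
w\otimes w\colon P\otimes_RP\to\KK\otimes_A\KK
\]
which commutes with $\tau$. Let $Y_c$ be the image of the element $y_c$ from Lemma~\ref{lem:zigzag}. Then $\partial Y_1=f_1\cdots f_Nu^2$, and $\partial Y_{c+1}=(1+\tau)Y_c$ for $1\le c<p$. In any element of the image of $w\otimes w$, the coefficient of $\xi_S\otimes\xi_{S'}$ lies in $I(V\smallsetminus S)\,I(V\smallsetminus S')$. By \eqref{eq:ideals}, it lies in $I$ when $S$ and $S'$ are disjoint.

To a pair of disjoint sets $S,S'$, attach a word in the letters $+$ and $-$: list $S\cup S'$ in increasing order, and write $+$ for the elements of $S$ and $-$ for those of $S'$. Call a word \emph{good} if it is an initial segment, possibly empty, of ${+}{-}{+}{-}\cdots$. Define an $A$-linear map $\psi\colon\KK\otimes_A\KK\to A$ by
\[
\psi(\xi_S\otimes\xi_{S'})=
\begin{cases}
\theta^{S\cup S'}&\text{if $S\cap S'=\emptyset$ and the word of $(S,S')$ is good,}\\
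0&\text{otherwise.}
\end{cases}
\]
It is the identity in homological degree $0$. We claim that, for every $Y$ of positive homological degree,
\begin{equation}\label{eq:fan}
\psi(\partial Y)\equiv\psi((1+\tau)Y)\pmod{\theta_1^2,\dots,\theta_d^2}.
\end{equation}
It is enough to check this for $Y=\xi_S\otimes\xi_{S'}$.

Suppose first that there is some $i\in S\cap S'$. Then the right side is $0$. A term of $\partial Y$ contributes to the left side only if it removes $i$ from one of the two sets. Such a term has coefficient $\theta_i$, and $\psi$ supplies a second factor of $\theta_i$.

Now suppose that $S$ and $S'$ are disjoint. The right side is $\theta^{S\cup S'}$ if the signs in the word alternate, and is $0$ otherwise. The left side is $\theta^{S\cup S'}$ times the number of letters whose deletion leaves a good word. If the signs alternate, there is exactly one such letter: the last one if the word starts with $+$, and the first one if it starts with $-$. If they do not, fix two equal adjacent letters. One of these two must be deleted, and both deletions give the same word, so the number is $0$ or $2$. This proves \eqref{eq:fan}.

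Applying \eqref{eq:fan} repeatedly, we get
\[
f_1\cdots f_Nu^2=\psi(\partial Y_1)\equiv\psi((1+\tau)Y_1)=\psi(\partial Y_2)\equiv\dots\equiv\psi((1+\tau)Y_p).
\]
By the first paragraph, the last expression lies in $\sum_{|T|=p}\theta^TI$.
\end{proof}

\subsection{The Frobenius functional}

For a nonzero monomial $m$, let $\sqrt m$ be the monomial whose square is $m$ if there is one, and let $\sqrt m=0$ otherwise. Put $\sqrt0=0$. Define a $k$-linear map on the degree $2d$ part of $I$ by
\[
\Phi\colon I^{2d}\to k,\qquad\Phi(m)=\deg(\sqrt m)^2\quad\text{for monomials }m\in I^{2d}.
\]
This makes sense because a nonzero $\sqrt m$ has the same carrier as $m$. For monomials $m,m'$ we have $\sqrt{(m')^2m}=m'\sqrt m$, and squaring is additive. Hence
\begin{equation}\label{eq:phi}
\Phi(h^2m)=\deg(h\sqrt m)^2
\end{equation}
whenever $h$ is homogeneous, $m$ is a monomial, at least one of them lies in $I$, and $h^2m$ has degree $2d$. Taking $h=\theta_i$ shows that
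\begin{equation}\label{eq:phivanish}
\Phi\text{ vanishes on the degree $2d$ part of }(\theta_1^2,\dots,\theta_d^2)\,I.
\end{equation}

In the next proposition, $k'$ is obtained from $k$ by adjoining the coefficients of some generic forms. We apply all of the above over $k'$.

\begin{proposition}\label{prop:vanishing}
Let $S\subset V$, and let $f_1,\dots,f_N$ be generic forms of degree $e$, where $N=2r+|S|-1$. Let $u\in I^s\otimes k'$ satisfy $f^Ju=0$ in the local face module for all $J$ of size $r$. Let $m$ be a monomial of degree $d-2s+|S|$ which is the product of a monomial in $I(S)$ and a monomial of degree $eN$. Then:
\begin{enumerate}
\item $\Phi(u^2\,\theta^{V\smallsetminus S}\,m)=0$.
\item If $\theta$ is the generic special l.s.o.p., then
\[
\Phi\Bigl(u^2\,m\prod_{i\notin S}x_{\iota(i)}\Bigr)=0
\]
for every choice of vertices $\iota(i)$ with $i\in\sigma(\iota(i))$.
\end{enumerate}
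\end{proposition}

\begin{proof}
Write $m=gm'$ with $g\in I(S)$ and $m'$ of degree $eN$. Apply Proposition~\ref{prop:square} with $p=|S|+1$, and multiply by $\theta^{V\smallsetminus S}g$. This element lies in $I$ by \eqref{eq:ideals}, so it multiplies $(\theta_1^2,\dots,\theta_d^2)$ into $(\theta_1^2,\dots,\theta_d^2)I$. Every $T$ of size $|S|+1$ contains some $i\notin S$, so it also multiplies $\theta^TI$ into $\theta_i^2I$. By \eqref{eq:phivanish},
\[
\Phi\bigl(f_1\cdots f_N\,u^2\,\theta^{V\smallsetminus S}g\bigr)=0.
\]
Write $f_\nu=\sum_\mu b_{\nu,\mu}\,\mu$, where $\mu$ runs over the nonzero monomials of degree $e$. Then
\[
\sum_{\mu_1,\dots,\mu_N}b_{1,\mu_1}\cdots b_{N,\mu_N}\,\Phi\bigl(u^2\,\theta^{V\smallsetminus S}\,g\,\mu_1\cdots\mu_N\bigr)=0.
\]
By \eqref{eq:phi}, each value of $\Phi$ in this sum is a $k$-linear combination of squares of elements of $k'$, so it lies in the subfield $k(b_{\nu,\mu}^2)$. Distinct squarefree monomials in the $b_{\nu,\mu}$ are linearly independent over this subfield. Hence each of these values is $0$. Since $m'$ is a product of $N$ monomials of degree $e$, this proves (1).

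For (2), expand $\theta^{V\smallsetminus S}$ in (1) to get
\[
\sum_\iota\Bigl(\prod_{i\notin S}a_{i,\iota(i)}\Bigr)\,\Phi\Bigl(u^2\,m\prod_{i\notin S}x_{\iota(i)}\Bigr)=0.
\]
Each value of $\Phi$ is now a square, by \eqref{eq:phi}. Distinct squarefree monomials in the variables $a_{i,j}$ are linearly independent over the subfield of squares, so each value is $0$.
\end{proof}

\begin{remark}
The extraction of coefficients above is the differential operator argument of \cite{PP20}. When $S=\emptyset$ and $e=r=1$, part (2) is the conclusion that is drawn in \cite{LS25} from an identity of Karu and Xiao \cite{KX23}. Related identities involving squares of degrees appear in \cite{APP25,Kat25}. What is new here is that $S$ may be nonempty.
\end{remark}

\subsection{Lefschetz results}

\begin{proof}[Proof of Theorem~\ref{thm:lefschetz} in case \textup{(A)}]
Suppose that $u\in I^s\otimes k'$ represents a nonzero element of the kernel. Choose $F$ and $Q$ as in Lemma~\ref{lem:detect}. Since $F$ is interior and $\Gamma$ is vertex-induced, each $i\in Q$ lies in the carrier of some vertex of $F$. So there is a subset $G\subset F$ with $|G|\le s$ and $x^G\in I(Q)$. As $|F\smallsetminus G|\ge d-2s\ge eN$, Proposition~\ref{prop:vanishing}(1) applies with $S=Q$ and $m=x^F$. It gives
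\[
\Phi(u^2\,\theta^{V\smallsetminus Q}\,x^F)=0.
\]
On the other hand, $\theta^{V\smallsetminus Q}$ has degree $|F|$, and $x^F$ is the only monomial of this degree whose product with $x^F$ is a nonzero square. Its coefficient in $\theta^{V\smallsetminus Q}$ is a permanent, which in characteristic $2$ is a determinant. By \eqref{eq:phi},
\[
\Phi(u^2\,\theta^{V\smallsetminus Q}\,x^F)=\det(a_{i,j})_{i\notin Q,\ j\in F}\cdot\deg(u\,x^F)^2\ne0,
\]
a contradiction.
\end{proof}

For a generic l.s.o.p., we only need to put into $S$ those elements of $Q$ which compete for the same vertex.

\begin{proof}[Proof of Theorem~\ref{thm:lefschetz} in case \textup{(B)}, in characteristic $2$]
Take $u$, $F$, and $Q$ as before. A nonzero term of the determinant in Lemma~\ref{lem:detect} gives a factorization
\begin{equation}\label{eq:matching}
x^F=\prod_{i\notin Q}x_{\iota(i)},\qquad\text{with }i\in\sigma(\iota(i))\text{ for all }i\notin Q.
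\end{equation}
Since $F$ is interior and $\Gamma$ is vertex-induced, there is a map $\pi\colon Q\to V\smallsetminus Q$ with $i\in\sigma(\iota(\pi(i)))$ for all $i\in Q$. Let $G\subset V\smallsetminus Q$ be the set of elements with at least two preimages under $\pi$, and let $S=\pi^{-1}(G)$. Then $|G|\le\lfloor s/2\rfloor$, and $\pi$ maps $Q\smallsetminus S$ injectively into the complement of $G$.

Extend $\iota$ to $V\smallsetminus S$ by setting $\iota(i)=\iota(\pi(i))$ for $i\in Q\smallsetminus S$. Let $m$ be the product of the $x_{\iota(i)}$ over all $i$ which lie neither in $Q$ nor in $\pi(Q\smallsetminus S)$. Then $m$ has degree $d-2s+|S|$, and
\[
m\prod_{i\notin S}x_{\iota(i)}=(x^F)^2.
\]
The monomial $m$ is divisible by $\prod_{i\in G}x_{\iota(i)}$, which lies in $I(S)$. Set $N'=2r+|S|-1$, so that $N'\le N$. We have
\[
eN'\le eN-(s-|S|)\le d-2s+|S|-\lfloor s/2\rfloor\le(d-2s+|S|)-|G|.
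\]
So $m$ is the product of a monomial in $I(S)$ and a monomial of degree $eN'$. Proposition~\ref{prop:vanishing}(2), applied to $f_1,\dots,f_{N'}$, gives
\[
\deg(u\,x^F)^2=\Phi\bigl(u^2(x^F)^2\bigr)=0,
\]
a contradiction.
\end{proof}

\section{Characteristic 0 results and inequalities}\label{sec:char0}

We first transfer Theorem~\ref{thm:lefschetz} to characteristic $0$ by semicontinuity, as is done for the results of \cite{LS25}. We then deduce the other statements of the introduction.

\subsection{Lifting to characteristic 0}

\begin{proof}[Proof of Theorem~\ref{thm:lefschetz} in case \textup{(B)}, in characteristic $0$]
Consider the linear map
\[
I^s\oplus\bigoplus_{|J|=r}\ \bigoplus_{i\in V}A^{s+er-1}\longrightarrow\bigoplus_{|J|=r}A^{s+er},\qquad\bigl(u,(v_{J,i})\bigr)\longmapsto\Bigl(f^Ju+\sum_i\theta_iv_{J,i}\Bigr)_J.
\]
Its rank is the rank of the map in the theorem plus $\binom Nr(\dim A^{s+er}-h_{s+er}(\Gamma))$, both in characteristic $0$ and in characteristic $2$. In the monomial bases, its entries are polynomials with integer coefficients in the $a_{i,j}$ and the coefficients of the $f_\nu$. So its rank in characteristic $0$ is at least its rank in characteristic $2$. Therefore the map in the theorem has rank at least $\ell_s(\Gamma)=\dim L^s$.
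\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generation}]
If $1\le s<2d/5$, then $(s+1)+\lfloor3s/2\rfloor\le d$. By Theorem~\ref{thm:lefschetz} with $e=r=1$, no nonzero element of $L^s$ is killed by $A^1$. The same is true for $s=0$, as $L^0=0$. Under the bilinear form on $L$, the elements of $L^s$ killed by $A^1$ form the orthogonal complement of $A^1\cdot L^{d-s-1}$. So $L^{d-s}=A^1\cdot L^{d-s-1}$ whenever $d-s>3d/5$.
\end{proof}

\subsection{Expansion}

The next lemma is a version for modules of Petridis's form of Pl\"unnecke's inequality \cite{Pet12}. See \cite{Lec14} for linear analogues in division rings.

\begin{lemma}\label{lem:plunnecke}
Let $M$ be a graded $A$-module with $0<\dim M^s<\infty$, and let $q\ge1$. Let $\rho$ be the minimum of $\dim(A^q\cdot X)/\dim X$ over the nonzero subspaces $X\subset M^s$, and let $X_0$ attain it. Put $X_i=A^{qi}\cdot X_0$. Then $\dim X_{i+1}\le\rho\dim X_i$ for all $i\ge0$.
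\end{lemma}

\begin{proof}
We first show that $\dim(A^q\cdot Z)\ge\rho\dim Z$ for every subspace $Z\subset(M^s)^{\oplus c}$. Let $Z'$ and $Z''$ be the kernel and image of the projection of $Z$ to the last summand. The projection maps $A^q\cdot Z$ onto $A^q\cdot Z''$ and kills $A^q\cdot Z'$. The inequality follows by induction on $c$.

Let $g_1,\dots,g_c$ be a basis of $A^{qi}$, and consider the $A$-linear map $M^{\oplus c}\to M$ given by $(v_\nu)\mapsto\sum g_\nu v_\nu$. It maps $X_0^{\oplus c}$ onto $X_i$; let $Z$ be the kernel of this surjection. It also maps $X_1^{\oplus c}$ onto $X_{i+1}$, and it kills $A^q\cdot Z\subset X_1^{\oplus c}$. Hence
\[
\dim X_{i+1}\le c\rho\dim X_0-\rho\dim Z=\rho\dim X_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:expansion} and~\ref{thm:main}]
We may assume that $d>8sq$ and $L^s\ne0$. Take $\rho$ and the $X_i$ as in Lemma~\ref{lem:plunnecke}, with $M=L$. We must show that $\rho\ge1-8sq/d$. Set
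\[
c=\Bigl\lfloor\frac{d-2s}{3sq}\Bigr\rfloor\ge2.
\]
Theorem~\ref{thm:lefschetz} applies with $r=s$ and $e=cq$, because $cq(3s-1)+2s\le d$. After extending scalars, it embeds $X_0$ in a direct sum of $\binom{3s-1}{s}$ copies of $X_{cs}$. By Lemma~\ref{lem:plunnecke},
\[
1\le\binom{3s-1}{s}\rho^{cs}\le\Bigl(\frac{27}{4}\Bigr)^s\rho^{cs}.
\]
Since $\log(27/4)<2$ and $\log\frac{c+1}{c-1}\ge\frac2c$, we conclude that
\[
\rho\ \ge\ \exp(-2/c)\ \ge\ 1-\frac{2}{c+1}\ \ge\ \frac{d-2s-6sq}{d-2s}\ \ge\ 1-\frac{8sq}{d}.
\]
This proves Theorem~\ref{thm:expansion}. Taking $X=L^s$ gives Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:further}]
We use Theorem~\ref{thm:lefschetz} in case (B) with $e=1$. Its hypothesis becomes
\begin{equation}\label{eq:range}
2r-1+\lfloor5s/2\rfloor\le d.
\end{equation}
For (1), take $r=1$. For (2), we may assume that $s'>s$ and take $r=s'-s$.

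For (3), suppose that $\ell_s(\Gamma)>\ell_{s+1}(\Gamma)$, and apply Lemma~\ref{lem:plunnecke} with $q=1$. Then $\rho<1$, so the dimensions of the $X_i$ strictly decrease until they reach $0$. As $\dim X_1\le\ell_{s+1}(\Gamma)$, we get $A^r\cdot X_0=0$ for $r=\ell_{s+1}(\Gamma)+1$. This $r$ satisfies \eqref{eq:range} by the hypothesis of (3), which contradicts Theorem~\ref{thm:lefschetz}.
\end{proof}

\begin{remark}
Combining Lemma~\ref{lem:plunnecke} with Theorem~\ref{thm:lefschetz} for $e=1$ gives $\ell_{s+1}(\Gamma)\ge\binom{2r+s-1}{r}^{-1/r}\ell_s(\Gamma)$ for every $r\ge1$ satisfying \eqref{eq:range}. So, for $s\le(2/5-\epsilon)d$, the factor $s+1$ in Theorem~\ref{thm:further}(1) can be replaced by a constant depending only on $\epsilon$.
\end{remark}

\section{Discussion and examples}

\subsection{Examples}

The first example shows that the number of forms in Theorem~\ref{thm:lefschetz} has the right order of magnitude in characteristic $2$. It is a variant of \cite[Example 5.1]{LS25}.

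\begin{example}\label{ex:joins}
Let $k$ have characteristic $2$, and let $q\ge2$ be a power of $2$. Subdivide a simplex with $q+1$ vertices at one interior point, and let $\Gamma$ be the join of $t$ copies of this triangulation. Then $\Gamma$ is regular, $d=t(q+1)$, and for any special l.s.o.p.\ the local face module is
\[
k[x_1,\dots,x_t]/(x_1^q,\dots,x_t^q),
\]
with its generator in degree $t$. The ideal $(x_1^q,\dots,x_t^q)$ is invariant under linear changes of variables. So, if $y_1,\dots,y_c$ are linearly independent linear forms, then $(y_1\cdots y_c)^{q-1}$ is nonzero and is killed by each $y_\nu$. Hence any $c\le t$ linear forms have a common kernel in degree $t+c(q-1)$.

For $t=q$ and $c=1$, every linear form has a kernel in degree $2q-1<2\sqrt d$. For $q=2$ and $t=6c$, we have $d=18c$, and any $s/7$ linear forms have a common kernel in degree $s=7c<2d/5$.
\end{example}

\begin{example}
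Every symmetric nonnegative integer vector with $\ell_0=0$ is the local $h$-vector of a quasi-geometric triangulation \cite{JMS19}. The vector $(0,1,0,\dots,0,1,0)$, for large $d$, shows that Theorem~\ref{thm:main} and all parts of Theorem~\ref{thm:further} fail for such triangulations. The vertex-induced hypothesis enters the proof at only one point: each $i\in Q$ has to lie in the carrier of a single vertex of $F$.
\end{example}

\subsection{Relative local $h$-vectors}\label{ssec:relative}

Let $E$ be a face of $\Gamma$, and put $d'=d-|E|$. The relative local $h$-vector \cite[Remark 3.7]{Ath12} is given by
\[
\sum_{s=0}^{d'}\ell_s(\Gamma,E)\,t^s=\sum_{U\supset\sigma(E)}(-1)^{d-|U|}\,h(\operatorname{lk}_{\Gamma_U}(E);t).
\]

\begin{theorem}
If $\Gamma$ is vertex-induced, then $\ell_{s+q}(\Gamma,E)\ge(1-8sq/d')\,\ell_s(\Gamma,E)$ for all $s,q\ge1$ with $s+q\le d'$.
\end{theorem}

\begin{proof}
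Number $V$ so that $V\smallsetminus\sigma(E)=\{1,\dots,b\}$. Let $A$ be the face ring of $\operatorname{lk}_\Gamma(E)$ over an infinite field of characteristic $2$. Replace $V$ by $\{1,\dots,d'\}$, and define the carrier of a face $F$ of the link to be
\[
\bigl(\sigma(E\cup F)\cap\{1,\dots,b\}\bigr)\cup\{b+1,\dots,d'\}.
\]
The carrier of a nonempty face is again the union of the carriers of its vertices, and \eqref{eq:ideals} holds for a special l.s.o.p. In this setting special l.s.o.p.s exist, the local face module has Hilbert function $\ell_s(\Gamma,E)$, and Proposition~\ref{prop:resolution} holds; see \cite{LPS23}. The link is a homology ball or sphere, and $I$ is its ideal of interior faces, so $I$ is the canonical module. The proof of \cite[Lemma 2.8]{LS25} is unchanged, so Lemma~\ref{lem:detect} holds. The proofs of Theorems~\ref{thm:lefschetz} and~\ref{thm:expansion} in case (A) use nothing else.
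\end{proof}

\subsection{Local $h^*$-vectors}\label{ssec:ehrhart}

Let $\Delta$ be a lattice simplex with vertices $v_1,\dots,v_d$. Every lattice point $z$ in the cone over $\Delta\times\{1\}$ can be written uniquely as $z=\sum_i\lambda_i\,(v_i,1)$ with $\lambda_i\ge0$. Its height is $\sum_i\lambda_i$, and it is a \emph{box point} if $0<\lambda_i<1$ for all $i$. The entry $\ell^*_s(\Delta)$ of the local $h^*$-vector counts the box points of height $s$. The simplex has the \emph{integer decomposition property} if every lattice point in the cone is a sum of lattice points of height $1$ in the cone. Here too, the usual Lefschetz properties fail in characteristic $2$ \cite[Example 5.2]{LS25}.

\begin{theorem}
If $\Delta$ has the integer decomposition property, then $\ell^*_{s+q}(\Delta)\ge(1-8sq/d)\,\ell^*_s(\Delta)$ for all $s,q\ge1$ with $s+q\le d$.
\end{theorem}

\begin{proof}
Let $A$ be the semigroup ring of the cone, in characteristic $2$. It is generated by the monomials $x_j$ of the lattice points of $\Delta$, which play the role of the vertices of $\Gamma$. Define the carrier of $x^z$ to be $\{i:\lambda_i>0\}$. The carrier of a product is the union of the carriers of the factors. Let $\theta$ be the generic special sequence. It is an l.s.o.p., because it specializes to the sequence of vertex monomials $x^{(v_i,1)}$.

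The semigroup rings of the faces of $\Delta$ are Cohen--Macaulay, and $I$ is the canonical module of $A$ \cite[Theorem 6.3.5]{BH98}. So Proposition~\ref{prop:resolution} holds with the same proof, and the map $\deg$ exists. The image $L$ of $I$ in $A/(\theta)$ has Hilbert function $\ell^*_s(\Delta)$; see \cite[Section 5.1]{LS25}. Set $\sqrt{x^z}=x^{z/2}$ if $z/2$ is a lattice point, and $\sqrt{x^z}=0$ otherwise. Then \eqref{eq:phi} holds, and therefore so does Proposition~\ref{prop:vanishing}.

It remains to replace Lemma~\ref{lem:detect}. The monomials of the box points span $I/\sum_i\theta_iI(V\smallsetminus i)$ when $\theta$ is the sequence of vertex monomials. By semicontinuity, they span $L$. So a nonzero class in $L^s$ pairs nontrivially with $x^z$ for some box point $z$ of height $d-s$. Write $z$ as a sum of $d-s$ lattice points of height $1$. The sum of any $c$ of these points has height $c$ and has all $\lambda_i<1$, so its carrier has at least $c$ elements. By Hall's marriage theorem, $x^z$ has a factorization as in \eqref{eq:matching}, possibly with repeated factors. The argument that follows \eqref{eq:matching} does not use that the factors are distinct. Hence Theorem~\ref{thm:lefschetz} holds for $L$ as in case (B), and the proof of Theorem~\ref{thm:expansion} gives the result.
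\end{proof}

\subsection{What remains open}\label{ssec:remains}

The proof loses in two places. First, part of the monomial $m$ in Proposition~\ref{prop:vanishing} is spent on lying in $I(S)$. This is why Corollary~\ref{cor:generation} has $3d/5$ in place of $d/2$. Second, a nonempty set $S$ requires at least $|S|+1$ forms, whereas a failure of unimodality only guarantees a class killed by one. This is the source of the error term in Theorem~\ref{thm:main}.

The first loss disappears for a homology sphere of dimension $d-1$, where every ideal $I(S)$ is the whole face ring. There, the proof in case (A) shows that $s+1$ generic linear forms have no common kernel in degree $s$, for every $s<d/2$ and every l.s.o.p.\ in characteristic $2$. The second loss does not disappear. The boundary of the cross-polytope has the artinian reduction $k[x_1,\dots,x_d]/(x_1^2,\dots,x_d^2)$, in which any $s$ linear forms have a common kernel in degree $s$. A proof of exact unimodality will therefore need a further idea.

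\end{document}
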